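# Exact constraints on interactions for odd-ω superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odd-frequency superconductivity is usually sought by following an eigenvalue of the linearized gap equation as it rises toward unity. We prove an exact sign rule for lattice electrons with finite-range interactions: at any $T>0$, an odd-ω pair susceptibility can diverge only to $-\infty$. All vertex corrections are included. For a one-band system such as the Hubbard model, odd-ω eigenvalues are therefore excluded from an interval just below unity whose width is independent of the volume. Within Eliashberg theory we exclude a purely odd gap for any number of bands and for spin-dependent as well as phonon couplings. Odd-ω order remains possible with a negative susceptibility, and we prove that this occurs in a three-dimensional model with spin-dependent interactions.

---

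Balatsky and Abrahams [1], extending an idea of Berezinskii [2], introduced singlet superconductors whose gap is odd in the Matsubara frequency. Abrahams, Balatsky, Schrieffer and Allen [3] found that a phonon interaction with $s$- and $p$-wave parts cannot produce such a gap, because the self-energy keeps the pairing eigenvalue below unity. They suggested that spin-dependent interactions, as in the Hubbard model, could raise it to unity.

Langmann, Hainzl, Seiringer and Balatsky [4] turned the first observation into a theorem of one-band Eliashberg theory and also excluded triplet odd pairing by spin fluctuations. They left open singlet pairing by spin fluctuations, multiband systems, and gaps of mixed frequency parity. Pimenov and Chubukov [5] proved a similar result for Einstein phonons and argued that vertex corrections remove the obstruction (see also Ref. [6]).

Here we establish three results.

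(i) In Eliashberg theory, with any number of bands and any spin dependence of the coupling, the odd part of the gap is bounded by a multiple of the even part.

(ii) In the exact theory, the odd-ω pair susceptibility per site is bounded above, uniformly in the volume. This is our main result. It excludes the instability proposed in Ref. [3] for the Hubbard model at every $U$, filling and $T>0$.

(iii) There is no corresponding lower bound. A short-range model has purely odd-ω singlet order, with a susceptibility that diverges to $-\infty$.

We begin with boson exchange. Let electrons on a finite lattice couple to independent oscillator coordinates of frequencies $\Omega_j$ through arbitrary Hermitian matrices $v_j$ in site, orbital, spin and Nambu space. The Eliashberg equations are $\mathcal G^{-1}=i\omega_n-\hat h-\Sigma$ and

$$
\Sigma(i\omega_n)=\Sigma_\infty+T\sum_{m,j}D_j(\omega_n-\omega_m)\,v_j\,\mathcal G(i\omega_m)\,v_j,\qquad D_j(\nu)=\frac{2\Omega_j}{\nu^2+\Omega_j^2}. \tag{1}
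$$

The static term $\Sigma_\infty$ contains the instantaneous interactions. Both $\hat h$ and $v_j$ conserve charge, so they commute with the Nambu matrix $\tau_3$. No other symmetry is assumed.

For $\omega_n>0$ write $\mathcal G^{-1}=iW_n-E_n$ with $W_n$ and $E_n$ Hermitian. A physical solution has $W_n>0$ and $\mathcal G(-i\omega_n)=\mathcal G(i\omega_n)^\dagger$. Let a prime on a matrix denote conjugation by $\tau_3$. The pairing self-energy is $\phi=(\Sigma-\Sigma')/2$. Define

$$
Z=\sup_{n\ge0}\frac{\|W_n\|}{\omega_n},\qquad \|\phi\|_W=\sup_{n\ge0}\big\|W_n^{-1/2}\,\phi_n\,(W_n')^{-1/2}\big\| .
$$

Result (i) is that every solution of the nonlinear equations obeys

$$
\|\phi^{\rm odd}\|_W\le(1-1/Z)\,\|\phi\|_W,\qquad\text{hence}\qquad \|\phi^{\rm odd}\|_W\le(Z-1)\,\|\phi^{\rm even}\|_W . \tag{2}
$$

To prove it, introduce

$$
(\mathcal LX)_n=T\sum_{m\ge0,\,j}\big[D_j(\omega_n-\omega_m)-D_j(\omega_n+\omega_m)\big]v_jX_mv_j ,\qquad n\ge 0. \tag{3}
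$$

The bracket is nonnegative. The odd part of $\mathcal G$ is $-iY$, where $Y=\mathcal GW\mathcal G^\dagger=\mathcal G^\dagger W\mathcal G>0$. The anomalous part is $F=(\mathcal G-\mathcal G')/2=\mathcal G\phi\,\mathcal G'$. The odd part of Eq. (1) gives

$$
W=\omega+\mathcal LY,\qquad \phi^{\rm odd}=\mathcal LF^{\rm odd}. \tag{4}
$$

Thus $W_n\ge\omega_n$ and $\|Y_n\|\le\|\mathcal G_n\|\le1/\omega_n$. It follows that $\|\phi\|_W$ is finite and that

$$
Z\le1+\sum_j\|v_j\|^2\,\frac{\coth(\Omega_j/2T)}{\pi^2T^2+\Omega_j^2}. \tag{5}
$$

A continuum of modes is allowed if this sum is finite. From $F=\mathcal G\phi\,\mathcal G'$ we have, for all vectors $\xi,\zeta$,

$$
|\langle\xi,F\zeta\rangle|^2\le\|\phi\|_W^2\,\langle\xi,Y\xi\rangle\langle\zeta,Y'\zeta\rangle . \tag{6}
$$

Since $F'=-F$, this also holds with $Y$ and $Y'$ interchanged. Hence Eq. (6) holds for $F^\dagger$, and so for $F^{\rm odd}=(F-F^\dagger)/2$. The Schwarz inequality applied to the sum in Eq. (3) now yields

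$$
|\langle\xi,\phi^{\rm odd}\zeta\rangle|^2\le\|\phi\|_W^2\,\langle\xi,(W-\omega)\xi\rangle\langle\zeta,(W'-\omega)\zeta\rangle .
$$

Because $W-\omega\le(1-1/Z)W$, Eq. (2) follows.

A purely odd gap therefore vanishes, so it cannot appear even through a first-order transition. With $\mathcal G=\mathcal G'$, the same steps give $|\lambda|\le1-1/Z$ for any bounded odd eigenfunction of the linearized equation. The argument is a matrix version of the maximum principle used in Ref. [5].

Some authors impose $\mathcal G(-i\omega)=\mathcal G'(i\omega)^\dagger$ on odd states instead [7]. A purely odd $\phi$ is then Hermitian, $F^{\rm odd}=(F+F^\dagger)/2$, and $W=W'=\omega+\mathcal L(Y+Y')/2$. The geometric mean of the two forms of Eq. (6) lets us replace both $Y$ and $Y'$ by $(Y+Y')/2$, and again $\phi=0$.

This covers the RPA interaction of Ref. [3], whose charge and spin parts are $\pm U/2-(U^2/2)\chi_{c,s}$, with $\chi_{c,s}$ the RPA susceptibilities. The opposite signs belong to the instantaneous terms, which drop out of Eq. (4). The retarded terms both have positive spectral weight in the paramagnet, and they add in $W$.

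To go beyond Eliashberg theory, we consider a general charge-conserving Hamiltonian on a finite lattice,

$$
H=\sum_xh_x+\sum_I\Phi_I . \tag{7}
$$

The on-site terms $h_x$ are arbitrary, provided the Gibbs state exists. They may contain Hubbard and Hund interactions, local spins, and untruncated local phonons. We measure distance in integer steps of the interaction range, so that each $\Phi_I$ acts on a set $I$ of diameter at most 1. We assume:

- For every set $I$ of diameter at most 1, $\sum_{I'\cap I\ne\emptyset}\|\Phi_{I'}\|\le J$.
- A ball of radius $r$ contains at most $n(r)=M(1+r)^d$ sites, and at most $n(r)$ fermion modes $c_a$.

Write $X[\nu]=\int_0^\beta d\tau\,e^{i\nu\tau}e^{\tau H}Xe^{-\tau H}$. Averages of products of such objects are time ordered. The exact pair susceptibility is

$$
\chi_{ab,a'b'}(\omega,\omega')=T^2\big\langle c_a[\omega]\,c_b[-\omega]\,c^\dagger_{b'}[\omega']\,c^\dagger_{a'}[-\omega']\big\rangle , \tag{8}
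$$

where $\omega,\omega'$ are fermionic Matsubara frequencies. For a pair function $f_{ab}(\omega)=-f_{ba}(-\omega)$, put $\langle f,\chi f\rangle=\sum f^*\chi f$ and $\|f(\omega)\|^2=\sum_{ab}|f_{ab}(\omega)|^2$. For operators even in the fermions, let $(A,B)_\nu=T^2\langle A[\nu]B[-\nu]\rangle$. Hölder's inequality gives $|(A,B)_\nu|\le\|A\|\|B\|$, and $(A,A^\dagger)_0\ge0$ is $T$ times an ordinary static susceptibility.

We also need the solution $R_\omega X$ of $i\omega R_\omega X+[H,R_\omega X]=X$. It is

$$
R_\omega X=-is\int_0^\infty dt\,e^{-|\omega|t}\,e^{isHt}Xe^{-isHt},\qquad s={\rm sgn}\,\omega , \tag{9}
$$

and it satisfies $(R_\omega X)^\dagger=-R_\omega X^\dagger$. Define the composite pair operators

$$
A_{ab}(\omega)=\{R_\omega c_a,c_b\},\qquad O_f=\sum_{\omega,a,b}f^*_{ab}(\omega)A_{ab}(\omega). \tag{10}
$$

The average of $A_{ab}(\omega)$ is the anomalous Green function, so $O_f$ is the order parameter of the channel $f$.

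Result (ii) is the following sign rule. *If $f(-\omega)=\pm f(\omega)$, then*

$$
\langle f,\chi f\rangle=\pm\,(O_f,O_f^\dagger)_0+\langle f,\rho f\rangle , \tag{11}
$$

*where the remainder obeys*

$$
|\langle f,\rho f\rangle|\le K_1\Big(\sum_\omega\frac{\|f(\omega)\|}{|\omega|}\Big)^2 . \tag{12}
$$

*If also $\|[h_x,c_a]\|\le u$ for all $x,a$, then*

$$
|\langle f,\rho f\rangle|\le K_2\sum_\omega\frac{\|f(\omega)\|^2}{\omega^2}. \tag{13}
$$

*The constant $K_1$ depends only on $J/T$, $M$ and $d$, and $K_2$ depends in addition on $u/T$. Neither depends on the volume.*

It suffices to treat $f$ with finitely many frequencies, since the general case follows by continuity at fixed volume. We first identify $\rho$, then show that $R_\omega c$ is nearly local, and finally bound $\rho$.

For a fermion operator $X$ we have $e^{i\omega\tau}X(\tau)=\partial_\tau[e^{i\omega\tau}(R_\omega X)(\tau)]$. Integrate this over $\tau$ inside a time-ordered average. The end points cancel by antiperiodicity, and only the jumps at equal times remain:

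$$
\big\langle X[\omega]\,Y_1[\nu_1]\cdots Y_k[\nu_k]\big\rangle=-\sum_js_j\big\langle Y_1[\nu_1]\cdots[R_\omega X,Y_j\}[\nu_j+\omega]\cdots Y_k[\nu_k]\big\rangle . \tag{14}
$$

Here $[\,,\}$ is the anticommutator if $Y_j$ is fermionic and the commutator otherwise. The sign $s_j$ comes from moving $X$ past $Y_1,\dots,Y_{j-1}$.

Call the four operators in Eq. (8) $X_1,\dots,X_4$, and their frequencies $\omega_1,\dots,\omega_4$. Set $\tilde X_i=R_{\omega_i}X_i$ and $B_{ij}=\{\tilde X_i,X_j\}$. Eliminating $X_1$ by Eq. (14) gives, with frequency labels suppressed,

$$
\beta^2\chi=-\langle B_{12}X_3X_4\rangle+\langle X_2B_{13}X_4\rangle-\langle X_2X_3B_{14}\rangle .
$$

Next eliminate $X_4$ from the first term and $X_2$ from the other two. Eliminating the last $X_i$ wherever one remains, we obtain

$$
\begin{aligned}
\chi={}&-(B_{12},B_{43})_0-(B_{13},B_{24})_{\omega+\omega'}+(B_{14},B_{23})_{\omega-\omega'}\\
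&-T\big\langle\{\tilde X_3,[\tilde X_4,B_{12}]\}+\{\tilde X_4,[\tilde X_2,B_{13}]\}-\{\tilde X_3,[\tilde X_2,B_{14}]\}\big\rangle .
\end{aligned} \tag{15}
$$

Now $B_{12}=A_{ab}(\omega)$ and $B_{43}=-A_{a'b'}(-\omega')^\dagger$. The first term is therefore $(A_{ab}(\omega),A_{a'b'}(-\omega')^\dagger)_0$, and the reversal of $\omega'$ produces the sign in Eq. (11). The other five terms define $\rho$.

Regard $\rho(\omega,\omega')$ as a matrix with rows $(ab)$ and columns $(a'b')$. Complex conjugation of Eq. (8) gives $\chi(\omega,\omega')^\dagger=\chi(-\omega',-\omega)$. The first term of Eq. (15) has the same symmetry, and hence so does $\rho$. We may thus assume $|\omega|\ge|\omega'|$.

For locality we use the argument of Lieb and Robinson, in the form that allows arbitrary on-site terms [8]. Let $c$ be a creation or annihilation operator at site $x$, and $c(t)$ its real-time evolution. We take $t\ge0$; negative times are identical. Let $\gamma_I(t)$ be the supremum of $\|[c(t),B]\|$ over even operators $B$ of unit norm supported in $I$.

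Remove from $H$ the $\Phi_{I'}$ that meet $I$. The remaining Hamiltonian preserves this set of operators $B$, and in its interaction picture one finds

$$
\gamma_I(t)\le\gamma_I(0)+2\sum_{I'\cap I\ne\emptyset}\|\Phi_{I'}\|\int_0^t\gamma_{I'}(t')\,dt' .
$$

We have $\gamma_I\le2$ always, and $\gamma_I(0)=0$ if $x\notin I$. Let $I$ have diameter at most 1 and lie at distance $l$ from $x$. Iterating $l$ times gives

$$
\gamma_I(t)\le2\min\Big(1,\frac{(2Jt)^l}{l!}\Big)\le2e^{\pi Tt/2-\theta l},\qquad \theta=\min\Big(1,\frac{\pi T}{4eJ}\Big). \tag{16}
$$

The last step uses $(2Jt)^l/l!\le e^{2eJt-l}$ and $\min(1,y)\le y^\theta$.

Let $H_0=\sum_yh_y$. For $r\ge1$, let $H_r$ contain in addition the $\Phi_I$ inside the ball of radius $r$ about $x$. Equation (16) holds for each $H_r$. The terms of $H_r-H_{r-1}$ lie at distance at least $r-1$ from $x$ and have total norm at most $Jn(r)$. The evolutions of $c$ under $H_r$ and $H_{r-1}$ therefore differ in norm by at most $2Jn(r)\,t\,e^{\pi Tt/2-\theta(r-1)}$.

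Insert this in Eq. (9). Because $|\omega|\ge\pi T$, the time integral converges, and

$$
R_\omega c=\sum_{r\ge0}c^{(r)},\qquad \|c^{(0)}\|\le\frac1{|\omega|},\qquad \|c^{(r)}\|\le\frac{8Jn(r)e^{-\theta(r-1)}}{\omega^2}\quad(r\ge1). \tag{17}
$$

Each $c^{(r)}$ is fermionic and supported in the ball of radius $r$. Put

$$
Q=8J\sum_{r\ge1}(1+2r)^{2d}\,n(r)\,e^{-\theta(r-1)},\qquad \kappa=1+\frac{Q}{\pi T} .
$$

Then $\sum_r(1+2r)^{2d}\|c^{(r)}\|\le\kappa/|\omega|$.

Now expand every $\tilde X_i$ in $\rho$ by Eq. (17) and fix the radii $r_i$. A bracket $[\,,\}$ vanishes when the supports of its arguments are disjoint. In each of the five terms of $\rho$, every primed index must therefore lie within distance $2\sum r_i$ of an unprimed index, and conversely. Only the first term of Eq. (15) escapes this restriction.

Each row and each column thus has at most $[2n(2\sum r_i)]^2\le4M^2\prod_i(1+2r_i)^{2d}$ nonzero entries. The operator norm is at most this number times the largest entry. The entries are bounded by $4\prod\|c^{(r_i)}\|$ in the two-point terms and by $8T\prod\|c^{(r_i)}\|$ in the nested terms. Summing over the radii gives

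$$
\|\rho(\omega,\omega')\|\le4M^2\Big[\frac{8\kappa^2}{\omega^2}+\frac{24T\kappa^3}{|\omega|\,\omega'^2}\Big]\le\frac{64M^2\kappa^3}{|\omega\omega'|}. \tag{18}
$$

This proves Eq. (12) with $K_1=64M^2\kappa^3$.

For Eq. (13), note that $\|c^{(0)}-c/i\omega\|\le u/\omega^2$. The part $c/i\omega$ contributes only a constant to any $B_{ij}$. Constants drop out of commutators, and out of $(\,,)_\nu$ when $\nu\neq0$. For $|\omega|>|\omega'|$ we may therefore replace $\kappa/|\omega|$ by $(u+Q)/\omega^2$ for each $B_{ij}$ in $\rho$:

$$
\|\rho(\omega,\omega')\|\le\frac{K'}{\omega^2\omega'^2},\qquad K'=32M^2(u+Q)(u+Q+3\kappa^2T). \tag{19}
$$

Use Eq. (18) when $\omega'=\pm\omega$ and Eq. (19) otherwise. The Schwarz inequality and $\sum_\omega\omega^{-2}=1/(4T^2)$ then give Eq. (13) with $K_2=2K_1+K'/(4T^2)$. This completes the proof.

For a fixed form factor on $N$ sites, $\|f(\omega)\|^2\propto N$. The odd-ω susceptibility per site is thus bounded above, at any pair momentum. The bound (12) does not involve $h_x$. In the Hubbard–Holstein model it is independent of $U$, the chemical potential, the phonon frequency and the electron-phonon coupling.

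To translate this into eigenvalues, take one band with translation, inversion and spin-rotation symmetry, and finite $u$. On pairs of zero total momentum, the bubble $\chi_0$ of exact propagators is multiplication by $2|G({\bf k},i\omega)|^2$. Jensen's inequality in the spectral representation gives

$$
|G|\ge|{\rm Im}\,G|\ge\frac{|\omega|}{\omega^2+\mu_2},\qquad \mu_2=2n(2)(u+2J)^2 .
$$

Here $\mu_2$ bounds the second spectral moment $\langle\{[H,c_{\bf k}],[H,c_{\bf k}]^\dagger\}\rangle$, because $[H,c_a]$ is supported in a ball of radius 1 and has norm at most $u+2J$. Equations (11) and (13) now imply, for all odd $f$,

$$
{\rm Re}\,\langle f,\chi f\rangle\le K\langle f,\chi_0f\rangle,\qquad K=\tfrac12K_2\big[1+\mu_2/(\pi T)^2\big]^2 .
$$

The exact irreducible vertex $\Gamma$ is defined by $\chi=\chi_0+\chi\Gamma\chi_0$. The linearized gap equation is $\Gamma\chi_0f=\lambda f$, with $\langle f,\chi_0f\rangle$ finite. Together they give $(1-\lambda)\chi f=\chi_0f$. Hence every odd eigenfunction has $\lambda\ne1$ and ${\rm Re}\,(1-\lambda)^{-1}\le K$. For real $\lambda$,

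$$
\lambda\le1-1/K\qquad\text{or}\qquad\lambda>1 . \tag{20}
$$

The odd-parity singlet sector consists entirely of odd-ω functions, so none of its eigenvalues can rise to unity, even in the infinite-volume limit.

The second alternative in Eq. (20) is the only route to odd-ω order. For any odd $f$, define $\lambda_f$ by $(1-\lambda_f)^{-1}={\rm Re}\langle f,\chi f\rangle/\langle f,\chi_0f\rangle$. Order in this channel requires $(O_f,O_f^\dagger)_0/N\to\infty$. By Eq. (11), $\lambda_f$ then tends to unity *from above*. Along a continuous path from the free gas, ${\rm Re}\langle f,\chi f\rangle$ must first change sign, so $\lambda_f$ must pass through infinity.

We now give an example in which this happens, which is result (iii). Take a periodic cubic lattice of even side, with two orbitals per site, so that $a=(m,\sigma)$ on each site. The tensor $\eta_{ab}=\epsilon_{mm'}\epsilon_{\sigma\sigma'}$ describes a pair that is a singlet in both spin and orbital. It is symmetric in $a,b$, so this pair is odd in ω. On each site let $\Pi_e$ project onto even electron number and $\Pi_t$ onto the two-electron spin triplet. Define

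$$
P=\tfrac23\sum_{ab}\eta_{ab}\,c_a\Pi_tc_b,\qquad H=V\sum_x(2\Pi_e-\Pi_t)_x-\frac g2\sum_{\langle xy\rangle}(P_x^\dagger P_y+P_y^\dagger P_x). \tag{21}
$$

We show that this model has purely odd-ω order when $0<T\le g/100$ and $V\ge10^3g\sqrt{g/T}$.

The one-electron and three-electron states each form an irreducible quartet under spin and orbital rotations. The operator $P$ commutes with these rotations, and direct evaluation gives $P\,c^\dagger_{1\uparrow}c^\dagger_{1\downarrow}c^\dagger_{2\uparrow}|0\rangle=-c^\dagger_{1\uparrow}|0\rangle$. So $P$ maps one quartet unitarily onto the other. Writing $P=S^1-iS^2$ defines a pseudospin, equal to $\frac12$ at odd occupancy and $0$ at even occupancy. The second term of $H$ is an XY coupling of strength $g$.

We follow Dyson, Lieb and Simon [9], allowing for the sites with zero pseudospin. Their infrared bound holds for a ferromagnetic nearest-neighbor coupling when the coupled operators and the on-site term are real in a common basis, as they are here. It states that

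$$
(S^1_{\bf k},S^1_{-\bf k})_0\le\frac{T}{2g\sum_i(1-\cos k_i)},\qquad {\bf k}\ne0 , \tag{22}
$$

where $S^1_{\bf k}=N^{-1/2}\sum_xe^{i{\bf k}\cdot x}S^1_x$. The Brillouin-zone average of the right side is less than $0.253\,T/g$.

We next bound $y_0=(S^1_x,S^1_x)_0$ from below. The spectral representation and $z\coth z\le1+|z|$ give

$$
\tfrac14\big(1-\langle\Pi_e\rangle\big)=\langle(S^1_x)^2\rangle\le y_0+\tfrac12\sqrt{y_0y_2},\qquad y_2=\beta\langle[S^1_x,[H,S^1_x]]\rangle . \tag{23}
$$

Let $\mathbf L$ be the total pseudospin of the six neighbors, which is at most 3. By charge conservation, $y_2=\frac12\beta g\langle S^1_xL^1+S^2_xL^2\rangle$. The operator in this average has norm $\sqrt3$, so $y_2\le\frac{\sqrt3}2\beta g$.

A state with one electron per site has zero energy, so the free energy is not positive. Hence $V\langle\Pi_e\rangle\le\frac32g+T\ln16$, and the left side of Eq. (23) exceeds $0.245$. If $y_0\le0.27\,T/g$, the right side is below $0.245$. Thus $y_0>0.27\,T/g$.

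Since $y_0$ is the average of $(S^1_{\bf k},S^1_{-\bf k})_0$ over all $\bf k$, the excess over Eq. (22) must lie at ${\bf k}=0$. For large $N$, therefore,

$$
\Big(\sum_xP_x,\sum_xP_x^\dagger\Big)_0=2N\,(S^1_{{\bf k}=0},S^1_{{\bf k}=0})_0\ge\frac{N^2T}{50g}. \tag{24}
$$

It remains to connect $P$ with the two-electron amplitude. At $g=0$ the operator $\sum\eta_{ab}A_{ab}(\omega)$ is on-site and rotation invariant. It vanishes at even occupancy, since no two-electron state is invariant. Between the quartets, intermediate two-electron states of energy $E$ contribute a factor $-2i\omega/(\omega^2+E^2)$. The spin triplets have $E=V$ and weight $\frac32P$. The spin singlets have $E=2V$ and weight $-\frac32P$, because $\sum\eta_{ab}c_ac_b=0$. Hence

$$
\sum_{ab}\eta_{ab}A_{ab}(\omega)\Big|_{g=0}=\frac{-9i\omega V^2}{(\omega^2+V^2)(\omega^2+4V^2)}\,P . \tag{25}
$$

This amplitude would vanish if the triplets and singlets were degenerate, so it is due to the spin dependence of the interaction.

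Choose a Matsubara frequency $\bar\omega$ in $[V,2V]$. There the coefficient in Eq. (25) has modulus at least $0.45/V$. By Eq. (9), restoring $g$ changes $R_\omega c$ by at most $6g/\omega^2$ in norm, and so changes Eq. (25) by at most $48g/V^2$. Take $f(\pm\bar\omega)=\pm\eta$ on every site, and $f=0$ otherwise. The triangle inequality gives

$$
(O_f,O_f^\dagger)_0^{1/2}\ge N\Big[\frac{0.9}V\sqrt{\frac T{50g}}-\frac{96g}{V^2}\Big] , \tag{26}
$$

and the bracket is positive. By Eq. (11), ${\rm Re}\langle f,\chi f\rangle$ is negative and of order $N^2$. Since $G$ is local and proportional to the unit matrix, $\langle f,\chi_0f\rangle$ is positive and of order $N$. Thus $\lambda_f-1$ is positive and of order $1/N$.

Finally, $H$ is invariant under independent spin and orbital rotations on each site. Only on-site pairs of symmetry $\eta$ can then propagate, so there is no even-ω pair order. The example is artificial, since it has no one-electron hopping and its pairs are odd under orbital exchange rather than inversion. It shows that the upper bound in result (ii) has no lower counterpart.

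The minus sign in Eq. (11) has several precursors. Heid [10] found the uniform odd state thermodynamically unstable, and Fominov *et al.* [11] argued that a diamagnetic odd state has no Hamiltonian description. Those arguments concern an assumed ordered state, whereas Eqs. (11)–(13) control the exact susceptibility of every finite system. The link between odd-ω pairs and composite operators is due to Refs. [12,13]. Anders [14] related the corresponding susceptibilities for a form factor linear in ω, and a solvable Kondo lattice with odd-ω pairing appears in Ref. [15].

In a dynamical mean-field study of the two-channel Kondo lattice, Hoshino and Kuramoto [16] found that the susceptibility in the channel $\eta$ diverges from the negative side. Their trial state also mixes one- and three-electron sites. Equation (11) shows that this sign is compulsory for finite-range models. By the same token, the odd $p$-wave eigenvalue seen in Monte Carlo studies of the Hubbard model [17] cannot be extrapolated upward to a transition at $T>0$. A positive divergence obtained from low-order vertex corrections, as in Ref. [5], cannot survive in the exact solution of a model of the form (7).

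The results have limits. The constants $K_1$, $K_2$ and $K$ grow as powers of $1/T$, so they are not useful numerical estimates and give no bound at $T=0$. Equation (7) does not include unscreened Coulomb forces or untruncated dispersive phonons. These are covered only within Eliashberg theory, by Eq. (2), which in turn assumes boson propagators even in frequency.

In summary, neither spin dependence nor additional bands allow a purely odd gap in the Eliashberg equations (1). For finite-range interactions, the exact odd-ω susceptibility cannot diverge to $+\infty$ at any $T>0$, so vertex corrections do not restore the conventional instability. Odd-ω singlet order does exist in a short-range model, but in every such model it requires the pair susceptibility to turn negative.

---

[1] A. Balatsky and E. Abrahams, Phys. Rev. B **45**, 13125 (1992).

[2] V. L. Berezinskii, JETP Lett. **20**, 287 (1974).

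[3] E. Abrahams, A. Balatsky, J. R. Schrieffer and P. B. Allen, Phys. Rev. B **47**, 513 (1993); cond-mat/9206003.

[4] E. Langmann, C. Hainzl, R. Seiringer and A. V. Balatsky, arXiv:2207.01825.

[5] D. Pimenov and A. V. Chubukov, arXiv:2206.01783.

[6] F. Schrodi, A. Aperis and P. M. Oppeneer, arXiv:2108.08124.

[7] D. Solenov, I. Martin and D. Mozyrsky, Phys. Rev. B **79**, 132502 (2009); H. Kusunose, Y. Fuseya and K. Miyake, J. Phys. Soc. Jpn. **80**, 054702 (2011).

[8] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, H. Raz, B. Schlein and R. Sims, *ibid.* **286**, 1073 (2009).

[9] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[10] R. Heid, Z. Phys. B **99**, 15 (1995).

[11] Ya. V. Fominov, Y. Tanaka, Y. Asano and M. Eschrig, arXiv:1503.04773.

[12] V. J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992).

[13] E. Abrahams, A. Balatsky, D. J. Scalapino and J. R. Schrieffer, Phys. Rev. B **52**, 1271 (1995).

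[14] F. B. Anders, Eur. Phys. J. B **28**, 9 (2002).

[15] P. Coleman, A. Panigrahi and A. Tsvelik, arXiv:2203.04104.

[16] S. Hoshino and Y. Kuramoto, arXiv:1309.5719.

[17] N. Bulut, D. J. Scalapino and S. R. White, Phys. Rev. B **47**, 6157 (1993); **47**, 14599 (1993).
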